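\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}

\title{Monochromatic Translated Products with Arbitrary Translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goswami proved that every finite coloring of the natural numbers contains a monochromatic set $\{a,b,ab,a(b+1)\}$. We show that $a$ and $b$ can both be replaced by arbitrarily long arithmetic progressions, and that for a suitable fixed $b$ the number $a$ can range over a multiplicatively piecewise syndetic set. We then prove that $\{a,b,a(b+m)\}$ is partition regular for every integer $m$, again with progressions in place of $a$ and $b$. We also determine exactly when $\{a,b,a(\alpha b+\beta)\}$ is partition regular, a problem left open by Di Nasso, Luperi Baglini, Mennuni, Ragosta and Vegnuti. More generally, we decide the partition regularity of $z=\alpha xy+\beta x+\gamma y+\delta$ with $\alpha>0$, apart from one explicit family.
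\end{abstract}

\section{Introduction}

A basic problem of Ramsey theory is to decide which arithmetic patterns survive every partition of $\N=\{1,2,\dots\}$ into finitely many color classes. We call a pattern in the variables $a,b$ \emph{partition regular} if, for every finite coloring of $\N$, there are infinitely many pairs $(a,b)$ for which all its entries are natural numbers of one color. We write $[n]=\{1,\dots,n\}$, and arithmetic progressions are always nonconstant.

The first examples, $\{a,b,a+b\}$ and $\{a,b,ab\}$, go back to Schur \cite{schur}. Patterns involving both operations are much harder. Moreira \cite{moreira} obtained $\{a,a+b,ab\}$, and Bowen and Sabok \cite{bs} obtained $\{a,b,a+b,ab\}$ over $\Q$. A recent preprint of OpenAI \cite{openai} proves Hindman's conjecture on finite sums and products over $\N$. That result does not concern translated products, and we do not use it.

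Sahasrabudhe \cite[Question 31]{saha} asked about the translated product $\{a,b,a(b+1)\}$. Goswami \cite{gos} showed that even $\{a,b,ab,a(b+1)\}$ is partition regular. Di Nasso, Luperi Baglini, Mennuni, Ragosta and Vegnuti \cite{dlmrv} gave an infinitary version of this theorem, and began to classify the patterns formed from $a$, $b$ and products of a linear polynomial in $a$ with one in $b$. They proved that $\{a,b,a(\alpha b+1)\}$ is partition regular for rational $\alpha>0$, and left the general case of $\{a,b,a(\alpha b+\beta)\}$ open. Our first theorem strengthens Goswami's and covers every translate.

\begin{thm}\label{main}
Let $m\in\Z$ and $k\in\N$. For any finite coloring of $\N$ there are $k$-term arithmetic progressions $P$ and $Q$ such that
\[
P\ \cup\ Q\ \cup\ P\cdot(Q+m)
\]
is monochromatic. If $m=1$, they can be chosen so that $P\cup Q\cup P\cdot Q\cup P\cdot(Q+1)$ is monochromatic.
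\end{thm}

For $m\notin\{0,1\}$ the product $ab$ cannot be added to $\{a,b,a(b+m)\}$, by \cite[Theorem D]{dlmrv}.

The two halves of Theorem \ref{main} come from two more general results. A \emph{Rado system} is a finite homogeneous linear system over $\Q$ with a monochromatic solution in every finite coloring of $\N$. By the theorems of Folkman and Brauer (see \cite{grs}), examples are the system describing all subset sums of a finite set, and the system describing an arithmetic progression together with its difference. Piecewise syndetic sets are defined in Section \ref{sec2}.

\begin{thm}\label{four}
Fix a Rado system in $k$ unknowns and a finite coloring of $\N$. There are a color class $A$, a solution $(b_1,\dots,b_k)$ of the system, and a multiplicatively piecewise syndetic set $S$ such that
\[
\{a,\ b_j,\ ab_j,\ a(b_j+1)\}\subseteq A\qquad\text{for all }a\in S,\ j\in[k].
\]
The $b_j$ can be chosen outside any prescribed set that is not multiplicatively piecewise syndetic.
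\end{thm}

The proofs in \cite{gos,dlmrv} select $b$ after $a$. In Theorem \ref{four}, one $b$ serves for infinitely many $a$, and by the last sentence the set of such $b$ is itself multiplicatively piecewise syndetic. In particular, Goswami's quotient pattern $\{x,y,x+y,y/x\}$ can be found with $x$ larger than any prescribed function of $y/x$.

For the remaining results, let
\[
f(x,y)=\alpha xy+\beta x+\gamma y+\delta,\qquad \alpha,\beta,\gamma,\delta\in\Q,\quad \alpha>0.
\]
A \emph{fixed point} of $f$ is a rational number $\rho$ with $f(\rho,\rho)=\rho$. Its \emph{slopes} are $(c,d)=(\alpha\rho+\beta,\alpha\rho+\gamma)$, so that
\[
f(\rho+x,\rho+y)=\rho+cx+dy+\alpha xy.
\]

\begin{thm}\label{suff}
Suppose that $f$ has an integer fixed point with a slope equal to $1$. Then for any $k$ and any finite coloring of $\N$ there are $k$-term arithmetic progressions $P$ and $Q$ such that $P\cup Q\cup\{f(a,b):a\in P,\ b\in Q\}$ is monochromatic.
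\end{thm}

The polynomial $x(y+m)$ has the fixed point $1-m$ with slopes $(1,1-m)$, so Theorem \ref{suff} gives the first half of Theorem \ref{main}. The cases of slopes $(1,0)$ and $(1,1)$, for single values of $a$ and $b$, were known; see \cite{gos,dlmrv,dinasso}. Our last theorem shows that the hypothesis is close to necessary.

\begin{thm}\label{nec}
\begin{enumerate}
\item[(i)] If $\{a,b,f(a,b)\}$ is partition regular, then either $f$ has an integer fixed point with a slope equal to $1$, or $f$ has a fixed point with slopes $(c,-c)$, where $c\neq\pm1$.
\item[(ii)] If $\beta\neq\gamma$ and $\{a,b,f(a,b),f(b,a)\}$ is partition regular, then $f$ has an integer fixed point with slopes $(1,0)$ or $(0,1)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}
\item[(a)] For rational $\alpha>0$ and $\beta\ne0$, the pattern $\{a,b,a(\alpha b+\beta)\}$ is partition regular if and only if $(1-\beta)/\alpha\in\Z$.
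\item[(b)] For integers $t\notin\{0,-1\}$, the pattern $\{a,b,(a+t^2)(b+(t+1)^2)\}$ is not partition regular.
\item[(c)] For distinct integers $m,n$ with $\{m,n\}\ne\{0,1\}$, the pattern $\{a,b,(a+m)(b+n),(a+n)(b+m)\}$ is not partition regular.
\end{enumerate}
\end{cor}

Part (b) removes one of the two families that survive the necessary condition of \cite[Theorem B]{dlmrv}. Part (c) includes $\{a,b,a(b+2),(a+2)b\}$, which is singled out as open in \cite{dlmrv}.

Two problems remain. First, we do not settle the second alternative of Theorem \ref{nec}(i), of which $\{a,b,(a+2)(b+6)\}$ is an instance. Second, we have not been able to decide whether $\{a,b,a(b+1),(a+1)b\}$ is partition regular, with or without the further entry $ab$. By Theorem \ref{nec}(ii) and \cite[Theorem D and Corollary E]{dlmrv}, these two patterns are, up to rescaling, the only undecided ones with four or more entries in the classification of \cite{dlmrv}.

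The proof of Theorem \ref{four} starts from Dietzel's proof \cite{dietzel} of Schur's theorem with a divisibility condition. The new step is to force all the quotients in his construction into multiplicatively large color classes. Multiplicative largeness was used to control the color of the small variable by Bowen and Sabok \cite{bs}. Theorem \ref{suff} uses a mean that is invariant under dilation and idempotent under addition. We show that a variable inserted in the middle of an iterated average has no influence on the color. We then seek recurrence in all large color classes at once, as in Bergelson's density form of Schur's theorem \cite{berg86}. Theorem \ref{nec} adds two further features to the $p$-adic leading digit colorings of Rado and of \cite{dlmrv}. General necessary conditions of Rado type are studied in \cite{blm}.

\section{Proof of Theorem \ref{four}}\label{sec2}

All notions of largeness in this section are multiplicative.

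\begin{defn}
Let $A\subseteq\N$.
\begin{enumerate}
\item For a finite set $H\subseteq\N$, put $H^{-1}A=\{n\in\N: hn\in A\text{ for some }h\in H\}$.
\item The set $A$ is \emph{thick} if for every finite $H\subseteq\N$ there is $x\in\N$ with $xH\subseteq A$.
\item The set $A$ is \emph{piecewise syndetic} if $H^{-1}A$ is thick for some finite $H$.
\end{enumerate}
\end{defn}

If a finite union of sets is piecewise syndetic, then so is one of the sets; see \cite[Section 4.4]{hs}. It is immediate that $nA$ is piecewise syndetic whenever $A$ is, and that $\{x:xZ\subseteq A\}$ is thick whenever $A$ is thick and $Z$ is finite.

The point of the first lemma is that $\Phi$ depends only on the size of $X$.

\begin{lem}\label{avoid}
Let $N\subseteq\N$ be not piecewise syndetic, let $H\subseteq\N$ be finite, and let $K\in\N$. There is a finite $\Phi\subseteq\N$ such that, for every $X\subseteq\N$ with $|X|\le K$, some $q\in\Phi$ satisfies $qHX\cap N=\emptyset$.
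\end{lem}

\begin{proof}
For $K=1$ this says that $H^{-1}N$ is not thick. Suppose that $\Phi$ works for $(H,K)$ and $\Phi'$ works for $(H\Phi,1)$. Given $X=X'\cup\{x\}$ with $|X'|\le K$, choose $q'\in\Phi'$ with $q'H\Phi x\cap N=\emptyset$. Then choose $q\in\Phi$ with $qH(q'X')\cap N=\emptyset$. The set $qq'HX$ misses $N$, so $\Phi\Phi'$ works for $(H,K+1)$.
\end{proof}

Given numbers $z_1,\dots,z_n$, a vector $\bs=(s_1,\dots,s_n)$ and $0\le i<j\le n$, write
\[
z_\bs(i,j)=s_{i+1}z_{i+1}+\dots+s_jz_j .
\]

\begin{lem}\label{quot}
Let $N\subseteq\N$ be not piecewise syndetic, and let $n,R\in\N$. There are $z_1,\dots,z_n\in\N$ such that
\[
\frac{z_\bs(j,l)}{z_\bs(i,j)}\in\N\setminus N\qquad\text{for all }\bs\in[R]^n\text{ and }0\le i<j<l\le n.
\]
\end{lem}

\begin{proof}
We take $z_1=1$ and $z_{j+1}=q_jM_jz_j$, where $q_j$ lies in a finite set $\Phi_j$. The numbers $M_j$ and the sets $\Phi_j$ are chosen in increasing order of $j$. Afterwards the $q_j$ are chosen in decreasing order.

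Suppose that $M_i$ and $\Phi_i$ are known for $i<j$. There are then finitely many possibilities for $(z_1,\dots,z_j)$, and so finitely many possible values of $z_j/z_\bs(i,j)$. Let $M_j$ be a common denominator of these values, and let $H_j\subseteq\N$ be the set of possible values of $M_jz_j/z_\bs(i,j)$. Let $\Phi_j$ be given by Lemma \ref{avoid} for $H_j$ and $K=nR^n$.

Now suppose that $q_{j+1},\dots,q_{n-1}$ have been chosen, and write
\[
\frac{z_\bs(j,l)}{z_\bs(i,j)}=q_j\cdot\frac{M_jz_j}{z_\bs(i,j)}\cdot\frac{z_\bs(j,l)}{z_{j+1}} .
\]
The last factor is a natural number that does not depend on $q_1,\dots,q_j$. As $\bs$ and $l$ vary, it runs over a set $X_j$ with at most $nR^n$ elements. The middle factor will lie in $H_j$ however $q_1,\dots,q_{j-1}$ are chosen. It therefore suffices to pick $q_j\in\Phi_j$ with $q_jH_jX_j\cap N=\emptyset$.
\end{proof}

The next lemma is standard.

\begin{lem}\label{prod}
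Fix a Rado system in $k$ unknowns.
\begin{enumerate}
\item[(a)] For all $n,\kappa\in\N$ there is $R$ with the following property. For every $\kappa$-coloring of $[R]^n$ there are solutions $(s^t_1,\dots,s^t_k)\in[R]^k$, $t\in[n]$, such that $\prod_{t=1}^n\{s^t_1,\dots,s^t_k\}$ is monochromatic.
\item[(b)] Every piecewise syndetic set contains a solution.
\end{enumerate}
\end{lem}

\begin{proof}
For $n=1$, part (a) follows by compactness. If $R'$ works for $n-1$, color each $s$ by the coloring induced on $[R']^{n-1}\times\{s\}$. Apply the case $n=1$, and then the case $n-1$.

For (b), let $H^{-1}A$ be thick, take $R$ from (a) with $n=1$ and $\kappa=|H|$, and choose $x$ with $x[R]\subseteq H^{-1}A$. Color $s\in[R]$ by some $h\in H$ with $hxs\in A$. A solution of color $h$, multiplied by $hx$, lies in $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $A_1,\dots,A_r$ be the piecewise syndetic color classes. Let $N$ be the union of the other classes and the prescribed set, so that $N$ is not piecewise syndetic. Choose finite sets $H_\nu$ with $H_\nu^{-1}A_\nu$ thick, and put $\mathcal H=H_1\times\dots\times H_r$.

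By Ramsey's theorem, choose $n$ so that every $|\mathcal H|$-coloring of the pairs from $\{0,\dots,n\}$ has a monochromatic triangle. Take $R$ from Lemma \ref{prod}(a) with $\kappa=|\mathcal H|^{(n+1)^2}r^{(n+1)^3}$, and take $z_1,\dots,z_n$ from Lemma \ref{quot}. Let $Z$ be the finite set of all the numbers $z_\bs(i,j)$.

For each $\nu$, the set $\{x:xZ\subseteq H_\nu^{-1}A_\nu\}$ is thick. There are only finitely many functions from $Z$ to $H_\nu$. Hence there are one such function $h_\nu$ and a piecewise syndetic set $X_\nu$ with
\begin{equation}\label{hnu}
h_\nu(z)\,z\,x\in A_\nu\qquad\text{for all }z\in Z,\ x\in X_\nu .
\end{equation}
Put $h=(h_1,\dots,h_r):Z\to\mathcal H$.

Color $\bs\in[R]^n$ by recording all the values $h(z_\bs(i,j))$, together with the classes of all the quotients $z_\bs(j,l)/z_\bs(i,j)$. By Lemma \ref{quot}, each quotient lies in one of $A_1,\dots,A_r$, so at most $\kappa$ colors occur. Lemma \ref{prod}(a) gives solutions $(s^t_1,\dots,s^t_k)$ for which $B=\prod_t\{s^t_1,\dots,s^t_k\}$ is monochromatic.

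Next, color the pair $i<j$ by the common value of $h(z_\bs(i,j))$ for $\bs\in B$, and let $i<j<l$ be a monochromatic triangle. Let $A=A_\nu$ be the class that contains $z_\bs(j,l)/z_\bs(i,j)$ for all $\bs\in B$. Define
\[
u=\sum_{i<t\le j}s^t_1z_t,\qquad w_\tau=\sum_{j<t\le l}s^t_\tau z_t,\qquad b_\tau=\frac{w_\tau}{u}\qquad(\tau\in[k]).
\]
For each $\tau$ there is $\bs\in B$ with $u=z_\bs(i,j)$, $w_\tau=z_\bs(j,l)$ and $u+w_\tau=z_\bs(i,l)$. Thus $b_\tau\in A\setminus N$, and $h_\nu$ takes a single value $\eta$ at all the numbers $u$, $w_\tau$ and $u+w_\tau$. The vector $(b_1,\dots,b_k)$ is a linear combination of solutions, so it is a solution.

Finally, let $S=\eta uX_\nu$. If $a=\eta ux$ with $x\in X_\nu$, then
\[
a=\eta ux,\qquad ab_\tau=\eta w_\tau x,\qquad a(b_\tau+1)=\eta(u+w_\tau)x
\]
all lie in $A$, by \eqref{hnu}.
\end{proof}

For the second half of Theorem \ref{main}, apply Theorem \ref{four} to Brauer's system to obtain $Q$. Then use Lemma \ref{prod}(b) to find $P\subseteq S$.

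\section{Proof of Theorem \ref{suff}}

We may assume that $k\ge2$. After exchanging $x$ and $y$ if necessary, the integer fixed point $\rho$ has slopes $(1,d)$. We may also assume that $\rho=0$. Indeed, give $n$ the color of $n+\rho$, and give each of the finitely many $n$ with $n+\rho\le0$ a color of its own.

\begin{defn}
\begin{enumerate}
\item For $x,y\in\Q$, put
\[
x*y=x+(d+\alpha x)y=f(x,y),\qquad x\circ y=x+(1+\alpha x)y .
\]
\item A \emph{mean} is a positive linear functional $\mu$ on the bounded real functions on $\Q$ with $\mu(1)=1$. We write $\mu(A)=\mu(1_A)$ and $\E_x\phi(x)=\mu(\phi)$.
\item The symbol $\E_{x_1,\dots,x_n}$ stands for $\E_{x_1}\cdots\E_{x_n}$, so that $x_n$ is averaged first.
\end{enumerate}
\end{defn}

The operation $\circ$ is commutative and associative with identity $0$, and
\[
(x*y)*y'=x*(y\circ y').
\]
An iterated average is again a positive normalized functional. It therefore defines a finitely additive probability on all subsets of $\Q^n$ and satisfies the Cauchy--Schwarz inequality. The order of the variables matters, and we never change it.

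\begin{lem}\label{mean}
There is a mean $\mu$ with $\mu(\N)=1$ such that, for all bounded $\phi$ and all $q\in\Q_{>0}$,
\[
\E_x\phi(qx)=\mu(\phi)\qquad\text{and}\qquad \E_{x,y}\phi(x+y)=\mu(\phi).
\]
\end{lem}

\begin{proof}
Let $\mathcal M$ be the weak$^*$ compact set of means that satisfy $\mu(\N)=1$ and the first identity. It is nonempty. Indeed, if $p_1,p_2,\dots$ are the primes, it contains every cluster point of the uniform averages over the divisors of $(p_1\cdots p_n)^n$. For $\mu,\mu'\in\mathcal M$, define
\[
(\mu\oplus\mu')(\phi)=\mu\bigl(x\mapsto\mu'(y\mapsto\phi(x+y))\bigr).
\]
Since $q(x+y)=qx+qy$, this mean lies in $\mathcal M$. The operation $\oplus$ is associative, and it is continuous in $\mu$ for fixed $\mu'$. By the Ellis--Numakura lemma \cite[Theorem 2.5]{hs}, a nonempty compact Hausdorff semigroup with this continuity property contains an idempotent. Any idempotent of $\mathcal M$ satisfies the second identity.
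\end{proof}

Fix such a mean. Finite sets are null, because $\{n\},\{2n\},\{3n\},\dots$ all have the same measure. For all but finitely many $x\in\N$, both $d+\alpha x$ and $1+\alpha x$ are positive rationals. Applying dilation invariance in $y$ and then idempotence, we obtain
\begin{equation}\label{merge}
\E_{x,y}\phi(x*y)=\E_{x,y}\phi(x\circ y)=\mu(\phi).
\end{equation}
So, inside an iterated average, two consecutive variables that occur only through $x*y$, or only through $x\circ y$, may be merged into one.

\begin{lem}\label{middle}
For all bounded $\phi$ and $\psi$,
\[
\E_{u,y,w}\ \phi\bigl(u*(y\circ w)\bigr)\psi(y)=\mu(\phi)\mu(\psi).
\]
\end{lem}

\begin{proof}
For constant $\psi$ this follows from \eqref{merge}. So assume that $\mu(\psi)=0$ and $|\phi|,|\psi|\le1$, and let $I$ denote the left side. For any $1\le j\le L$,
\[
I=\E_{u,y_1,\dots,y_L,w}\ \phi\bigl(u*(y_1\circ\dots\circ y_L\circ w)\bigr)\psi(y_j).
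\]
To see this, merge $u,y_1,\dots,y_{j-1}$ into one variable and $y_{j+1},\dots,y_L,w$ into another. Now average over $j$. Since $\psi(y_i)\psi(y_j)$ has average $\mu(\psi)^2=0$ for $i\ne j$, the Cauchy--Schwarz inequality gives
\[
I^2\le\E_{y_1,\dots,y_L}\Bigl(\frac1L\sum_{j=1}^L\psi(y_j)\Bigr)^2\le\frac1L .
\]
As $L$ is arbitrary, $I=0$.
\end{proof}

\begin{lem}\label{joint}
For any sets $A_1,\dots,A_r\subseteq\Q$,
\[
\E_{u_1,\dots,u_r,y,w_1,\dots,w_r}\ \prod_{\nu=1}^r1_{A_\nu}\bigl(u_\nu*(y\circ w_\nu)\bigr)=\prod_{\nu=1}^r\mu(A_\nu).
\]
\end{lem}

\begin{proof}
Put $g_\nu(u,y)=\E_w1_{A_\nu}(u*(y\circ w))$. The left side equals $\E_{u_1,\dots,u_r,y}\prod_\nu g_\nu(u_\nu,y)$. Fix $u_1,\dots,u_{r-1}$, and apply Lemma \ref{middle} with $\phi=1_{A_r}$ and $\psi(y)=\prod_{\nu<r}g_\nu(u_\nu,y)$. This removes $u_r$ and $g_r$ and produces the factor $\mu(A_r)$. The lemma follows by induction on $r$.
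\end{proof}

We also use Szemer\'edi's theorem \cite{sz}: given $k$ and $\theta>0$, for all large $R$ every subset of $[R]$ with at least $\theta R$ elements contains a $k$-term progression. It has the following consequence, due to Bergelson \cite{berg05}.

\begin{lem}\label{ap}
Every $W\subseteq\N$ with $\mu(W)>0$ contains a $k$-term arithmetic progression.
\end{lem}

\begin{proof}
By dilation invariance, $\E_w|\{s\in[R]:sw\in W\}|=\mu(W)R$. So for some $w\in\N$ this set has at least $\mu(W)R/2$ elements. Take $R$ large and apply Szemer\'edi's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Let $A_1,\dots,A_r$ be the color classes of positive measure. Their union has measure $1$. Put $\varepsilon=\prod_\nu\mu(A_\nu)$ and fix $n>4/\varepsilon$. Choose $R$ so that every subset of $[R]$ with at least $\varepsilon R/(4r)$ elements contains a $k$-term progression.

Probabilities below refer to the iterated average over
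\[
u_1,\dots,u_r,\ y_1,\dots,y_n,\ w_1,\dots,w_r,
\]
in this order. For $\bs\in[R]^n$ and $0\le i<j\le n$, put
\[
t_\bs(i,j)=(s_{i+1}y_{i+1})\circ\dots\circ(s_jy_j).
\]
Dilation invariance and \eqref{merge} give $\E_{y_1,\dots,y_n}\phi(t_\bs(i,j))=\mu(\phi)$ for every bounded $\phi$. Hence, with probability $1$,
\begin{equation}\label{as}
u_\nu,y_j\in\N,\qquad d+\alpha u_\nu>0,\qquad t_\bs(i,j)\in A_1\cup\dots\cup A_r
\end{equation}
for all values of the indices.

Call a pair $(\bs,j)\in[R]^n\times[n]$ \emph{good} if $u_\nu*(t_\bs(0,j)\circ w_\nu)\in A_\nu$ for every $\nu$. By Lemma \ref{joint}, each pair is good with probability $\varepsilon$. So, with positive probability, at least $\varepsilon nR^n/2$ pairs are good. By finite additivity there is a set $D$ of at least $\varepsilon nR^n/2$ pairs such that, with positive probability, \eqref{as} holds and all pairs in $D$ are good.

Fix values of the $u_\nu$ and $y_j$ for which the remaining average of this event over $w_1,\dots,w_r$ is positive. Then \eqref{as} holds. Moreover, that average is the product of the measures of the sets
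\[
W_\nu=\{w\in\N: u_\nu*(t_\bs(0,j)\circ w)\in A_\nu\text{ for all }(\bs,j)\in D\},
\]
so $\mu(W_\nu)>0$ for every $\nu$.

Let $\bs^{j,\sigma}$ denote $\bs$ with its $j$th entry replaced by $\sigma$. Call $(\bs,j)\in D$ \emph{rich} if $(\bs^{j,\sigma},j)\in D$ for at least $\varepsilon R/4$ values of $\sigma\in[R]$. At most $\varepsilon nR^n/4$ pairs of $D$ fail to be rich. So there are at least $\varepsilon nR^n/4>R^n$ rich pairs, and we can find $\bs$ and $i<j$ such that $(\bs,i)$ and $(\bs,j)$ are both rich.

For each $\sigma$ with $(\bs^{j,\sigma},j)\in D$, put
\[
b_\sigma=t_{\bs^{j,\sigma}}(i,j)=\tau+(1+\alpha\tau)y_j\sigma,
\]
where $\tau=t_\bs(i,j-1)$, or $\tau=0$ if $j=i+1$. This is a strictly increasing affine function of $\sigma$. By \eqref{as}, some class $A_\nu$ contains at least $\varepsilon R/(4r)$ of these numbers. Hence they include a $k$-term progression $Q\subseteq A_\nu$.

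For $w\in W_\nu$, put $a_w=u_\nu*(t_\bs(0,i)\circ w)$. This is a strictly increasing affine function of $w$, and $a_w\in A_\nu$ because $(\bs,i)\in D$. By Lemma \ref{ap}, the numbers $a_w$ include a $k$-term progression $P$. Finally, for $a_w\in P$ and $b_\sigma\in Q$,
\[
f(a_w,b_\sigma)=u_\nu*\bigl(t_\bs(0,i)\circ w\circ b_\sigma\bigr)=u_\nu*\bigl(t_{\bs^{j,\sigma}}(0,j)\circ w\bigr)\in A_\nu ,
\]
because $(\bs^{j,\sigma},j)\in D$.
\end{proof}

This also completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{nec}}

\begin{defn}
Let $p$ be a prime, with valuation $v$ on $\Q$.
\begin{enumerate}
\item For $x\in\Q^\times$, let $\ell(x)\in\mathbb F_p^\times$ be the residue of $x/p^{v(x)}$.
\item For $x\in\Q$, let $\{x\}_p\in\mathbb R/\Z$ be the class of any $y\in\Z[1/p]$ with $v(x-y)\ge0$.
\item Put $g(t)=f(t,t)-t$. The fixed points of $f$ are the rational roots of $g$.
\end{enumerate}
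\end{defn}

The map $x\mapsto\{x\}_p$ is additive. If $v(x)=-1$, then $\{x\}_p$ is at distance at least $1/p$ from $0$.

\begin{lem}\label{local}
Let $c,d\in\Q$. For every sufficiently large prime $p$ there is a finite coloring of $\{x\in\Q^\times:v(x)\ge1\}$ with the following properties.
\begin{enumerate}
\item[(a)] If $x$, $y$ and $z=cx+dy+\alpha xy$ have the same color, then $c+d=0$ or $1\in\{c,d\}$.
\item[(b)] If, in addition, $c\ne d$ and $z'=dx+cy+\alpha xy$ also has this color, then $\{c,d\}=\{0,1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$ be a common denominator of $c$ and $d$. Take $p$ odd and so large that the nonzero numbers among $e,\alpha,c,d,c-1,d-1,c+d,c+d-1$ have valuation $0$. Divide $\mathbb R/\Z$ into $K>pe(|c|+|d|)$ equal arcs. Color $x$ by three pieces of data:
\begin{itemize}
\item the leading digit $\ell(x)$;
\item the arc containing $\{x/p^{2v(x)+1}\}_p$;
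\item the parity of the exponent of $2$ in the positive integer $v(x)$.
\end{itemize}

Suppose first that $v(x)=v(y)=h$. We claim that $c+d=0$. Otherwise $v(z)=h$ and $\ell(z)=(c+d)\ell(x)$, which forces $c+d=1$. Then
\[
ec(z-x)+ed(z-y)=e\alpha xy .
\]
Divide by $p^{2h+1}$ and apply $\{\cdot\}_p$. The numbers $x,y,z$ have the same valuation and the same arc, so the left side is within $e(|c|+|d|)/K<1/p$ of $0$. The right side is at distance at least $1/p$ from $0$. This proves the claim.

In the setting of (b) we now have $z+z'=2\alpha xy$. Since $\ell(z)=\ell(z')$ and $p$ is odd,
\[
\min\{v(z),v(z')\}=v(z+z')=2h.
\]
This contradicts the third piece of data. So $v(x)=v(y)$ is impossible in (b).

Suppose next that $v(x)<v(y)$; the opposite case is symmetric. If $c\ne0$, then $\ell(z)=c\,\ell(x)$, so $c=1$. If $c=0$ and $d\neq0$, then $z=y(d+\alpha x)$ and $\ell(z)=d\,\ell(y)$, so $d=1$. Hence $c=1$ or $(c,d)\in\{(0,0),(0,1)\}$, which proves (a). In the setting of (b), the same argument applies to $z'$ with $c$ and $d$ exchanged. Thus both $c$ and $d$ lie in $\{0,1\}$.
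\end{proof}

\begin{lem}\label{global}
If $\{a,b,f(a,b)\}$ is partition regular, then some fixed point has slopes with $c+d=0$ or $1\in\{c,d\}$. If $\beta\ne\gamma$ and $\{a,b,f(a,b),f(b,a)\}$ is partition regular, then some fixed point has slopes with $\{c,d\}=\{0,1\}$.
\end{lem}

\begin{proof}
Coloring by residues shows that the quadratic $g$ has a root modulo every large prime. A rational number that is a square modulo every large prime is a square. Applying this to the discriminant gives $g(t)=\alpha(t-\rho_1)(t-\rho_2)$ with $\rho_1,\rho_2\in\Q$.

Fix a large prime $p$. Give each $\rho_i$ that lies in $\N$ a color of its own. Color every other $n$ by its residue modulo $p$ and, for each $i$ with $v(n-\rho_i)\ge1$, by the color of $n-\rho_i$ given by Lemma \ref{local} for the slopes at $\rho_i$. Take a monochromatic instance with $a\notin\{\rho_1,\rho_2\}$. Then $g(a)\equiv0\pmod p$, so all its entries are congruent to one $\rho_i$. Apply Lemma \ref{local} to $x=a-\rho_i$ and $y=b-\rho_i$, noting that $c-d=\beta-\gamma$.
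\end{proof}

If $\rho$ is a fixed point with slopes $(1,d)$, then $g(\rho+t)=dt+\alpha t^2$. So the other root of $g$ is $\rho'=\rho-d/\alpha$. Its slopes are $(1-d,0)$, and
\begin{equation}\label{other}
f(a,b)-\rho'=(a-\rho')\bigl(1-d+\alpha(b-\rho')\bigr).
\end{equation}

\begin{lem}\label{integral}
If $f$ has a fixed point $\rho\notin\Z$ with slopes $(1,d)$, where $d\ne1$, then $\{a,b,f(a,b)\}$ is not partition regular.
\end{lem}

\begin{proof}
Choose a prime $p$ with $v(\rho)<0$. Suppose that $a$, $b$ and $f(a,b)$ are natural numbers that are congruent modulo $p^M$. Then
\[
\alpha(a-\rho)(a-\rho')=g(a)=\bigl(f(a,b)-a\bigr)-(\alpha a+\gamma)(b-a).
\]
Since $v(a-\rho)=v(\rho)$, both $v(a-\rho')$ and $v(b-\rho')$ are at least $M-C$, where $C$ depends only on $f$ and $p$. If $d=0$, then $\rho'=\rho$, and this is impossible for large $M$.

If $d\ne0$, then $1-d\notin\{0,1\}$. For $e\in\N$, the map
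\[
\theta(x)=\bigl(v(x)\bmod e,\ x/p^{v(x)}\bmod p^e\bigr)
\]
is a homomorphism from $\Q^\times$ to a finite group. Fix $e$ so large that $\theta(1-d)$ is not the identity. Color $n$ by its residue modulo $p^M$ and by $\theta(n-\rho')$, giving $\rho'$ a color of its own if it lies in $\N$. For large $M$, any monochromatic instance with $a\ne\rho'$ satisfies
\[
\theta\bigl(1-d+\alpha(b-\rho')\bigr)=\theta(1-d).
\]
By \eqref{other}, $\theta(f(a,b)-\rho')\neq\theta(a-\rho')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
For (i), take the fixed point $\rho$ given by Lemma \ref{global}. If its slopes are $(c,-c)$ with $c\ne\pm1$, we are done. Otherwise one slope is $1$, and by symmetry we may assume that the slopes are $(1,d)$. If $d=1$, then the other fixed point has slopes $(0,0)$, and the second alternative holds. If $d\ne1$, then $\rho\in\Z$ by Lemma \ref{integral}.

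For (ii), Lemma \ref{global} gives a fixed point with slopes $(1,0)$ or $(0,1)$. It is an integer by Lemma \ref{integral}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The fixed points of $x(\alpha y+\beta)$ are $0$, with slopes $(\beta,0)$, and $(1-\beta)/\alpha$, with slopes $(1,1-\beta)$. They coincide if $\beta=1$. Neither has slopes $(c,-c)$ with $c\ne\pm1$. Apply Theorems \ref{suff} and \ref{nec}(i).

(b) The only fixed point is $-t(t+1)$, and its slopes are $(t+1,-t)$. Their sum is $1$ and neither equals $1$, so Theorem \ref{nec}(i) applies.

(c) A fixed point $\rho$ of $(x+m)(y+n)$ has slopes $(\rho+n,\rho+m)$, whose product is $\rho$. If the slopes are $0$ and $1$, then $\rho=0$ and $\{m,n\}=\{0,1\}$. Apply Theorem \ref{nec}(ii).
\end{proof}

\end{document}
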